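\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ff}{\mathfrak f}
\begin{document}

\title{Sharp convergence rates in homogenization of higher order parabolic systems in Lipschitz cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For parabolic systems of order $2m$ with bounded measurable space-time periodic coefficients, we prove $O(\va)$ error estimates in $L^2(0,T;H^{m-1}(\Om))$ and, at each positive time, in $L^2(\Om)$. No regularity is assumed of the homogenized solution, the initial data lie in $L^2$, and there is no logarithmic loss. The estimates hold for Dirichlet and Neumann conditions in every $C^1$ cylinder, and in every Lipschitz cylinder when the homogenized problem is symmetric. Without symmetry they can fail in a square, with arbitrarily small exponent. We also remove the logarithm from the elliptic $L^2$ estimates of Kenig, Lin and Shen.
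\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $\Om_T=\Om\times(0,T)$. We study the homogenization error for
\begin{equation}\label{eq}
\pa_tu_\va+\mc L_\va u_\va=f\ \text{ in }\Om_T,\qquad u_\va=h\ \text{ on }\Om\times\{0\},
\end{equation}
under homogeneous Dirichlet or Neumann conditions. Here $u_\va$ is $\R^n$-valued and
\[
\mc L_\va=(-1)^m\sum_{|\al|=|\be|=m}D^\al\big(A^{\al\be}(x/\va,t/\va^{2m})D^\be\big).
\]
The matrix $A(y,s)$ is real, measurable and $1$-periodic in $(y,s)$, and for some $\mu>0$,
\begin{equation}\label{ell}
A(y,s)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y,s)|\le\mu^{-1}\qquad\text{for all }\xi=(\xi^\al)_{|\al|=m},\ \xi^\al\in\R^n .
\end{equation}
These assumptions are in force throughout.

For $0\le k\le m$ put $V^k=H^k_0(\Om)$ in the Dirichlet case and $V^k=H^k(\Om)$ in the Neumann case. Let $V^{-k}$ be the dual space and $V=V^m$. Write $b_\va(x,t)=b(x/\va,t/\va^{2m})$ for periodic $b$, and $\na^mu=(D^\al u)_{|\al|=m}$. A weak solution of \eqref{eq} is a function $u_\va\in L^2(0,T;V)\cap C([0,T];L^2(\Om))$ with $u_\va(0)=h$ and
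\[
\langle\pa_tu_\va,\phi\rangle+a_\va(u_\va,\phi)=\langle f,\phi\rangle\quad(\phi\in V),\qquad a_\va(u,\phi)=\int_\Om A_\va\na^mu\cdot\na^m\phi .
\]
Replacing $A_\va$ by the constant homogenized matrix $\bar A$ of Section 2 defines $\mc L_0$, $a_0$ and $u_0$. Niu and Xu \cite{NX} proved that if $\Om$ is $C^{m,1}$ and $u_0\in L^2(0,T;H^{m+1}(\Om))$, then
\begin{equation}\label{old}
\|u_\va-u_0\|_{L^2(0,T;H^{m-1}(\Om))}\le C\va\big\{\|u_0\|_{L^2(0,T;H^{m+1}(\Om))}+\|f\|_{L^2(0,T;V^{1-m})}+\|h\|_{L^2(\Om)}\big\}.
\end{equation}
The first term on the right is in general infinite if $\Om$ has corners or $h$ is merely in $L^2$. We show that it can be deleted.

\begin{theorem}\label{tD}
Consider the initial-Dirichlet problem. Assume that $\Om$ is $C^1$, or that $\Om$ is Lipschitz and $\mc L_0$ is formally self-adjoint. Then for all $f\in L^2(0,T;V^{1-m})$, $h\in L^2(\Om)$, $\va>0$ and $0<t\le T$,
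\begin{align}
\|u_\va-u_0\|_{L^2(0,T;H^{m-1}(\Om))}&\le C\va\big\{\|f\|_{L^2(0,T;V^{1-m})}+\|h\|_{L^2(\Om)}\big\},\label{m1}\\
\|u_\va(t)-u_0(t)\|_{L^2(\Om)}&\le C\va\big\{\|f\|_{L^2(0,T;V^{1-m})}+t^{-\frac1{2m}}\|h\|_{L^2(\Om)}\big\},\label{m2}
\end{align}
where $C$ depends only on $d,n,m,\mu,T$ and $\Om$.
\end{theorem}

A real scalar operator of the form $\mc L_0$ is always formally self-adjoint. So for $n=1$ the theorem covers every $A$ and every Lipschitz domain.

\begin{theorem}\label{tN}
Consider the initial-Neumann problem. Assume that $\Om$ is $C^1$, or that $\Om$ is Lipschitz and $\bar A=\bar A^*$. Then \eqref{m1} and \eqref{m2} hold.
\end{theorem}

We have $\bar A=\bar A^*$ whenever $A^*(y,s)=A(y,-s)$, in particular for symmetric time-independent $A$. It is natural to ask whether \eqref{m1} holds for all systems in all Lipschitz cylinders. It does not, even with $\va$ replaced by a small power of $\va$.

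\begin{theorem}\label{tC}
Let $d=n=2$, $m=1$, $\Om=(0,1)^2$ and $h=0$, and fix either boundary condition. For every $\kappa>0$ there are a smooth periodic $A=A(y)$, satisfying \eqref{ell} for some $\mu>0$, and a bounded $f$ such that
\[
\limsup_{\va\to0}\va^{-\kappa}\|u_\va-u_0\|_{L^2(\Om_T)}=\infty .
\]
\end{theorem}

The positive results have the following elliptic consequence.

\begin{corollary}\label{cE}
Let $m=1$, let $A=A(y)$ be symmetric, and let $\Om$ be Lipschitz. For $\va\ge0$ let $z_\va\in H^1(\Om)$ solve $\mc L_\va z_\va=F\in L^2(\Om)$ with $z_\va=g\in H^1(\pa\Om)$ on $\pa\Om$. Then
\[
\|z_\va-z_0\|_{L^2(\Om)}\le C\va\big\{\|F\|_{L^2(\Om)}+\|g\|_{H^1(\pa\Om)}\big\}.
\]
The same holds, with $\|g\|_{L^2(\pa\Om)}$ on the right, for the solutions of mean zero with compatible Neumann data $g\in L^2(\pa\Om)$.
\end{corollary}

The proofs use the duality method \cite{Su,GS,NX} with distance weights, as in \cite{KLS,Xu}. Three further ingredients are needed. The first is a nontangential maximal function and square function estimate for $\mc L_0$ in multiplicative form (Theorem \ref{tR}). In the symmetric case it comes from Savar\'e's translation argument \cite{Sa} and the theorems of \cite{PV,Ve,DKPV}. In $C^1$ domains we prove it by excess decay and absorption of a small Carleson norm, a scheme familiar from \cite{DPP}.

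Secondly, we observe that the logarithm in the duality argument comes from one term only. After averaging, this term is a constant coefficient pairing of $\na^{m+1}u_0$ with the $m$-th gradient of the dual solution. We bound it by a higher order version of Dahlberg's bilinear estimate \cite{Da}; see \cite{Ho,Sh} for other versions. Thirdly, $L^2$ initial data are handled by a time weight and an absorption argument.

We close with the earlier work. For $m=1$ and $C^{1,1}$ cylinders, Geng and Shen \cite{GS} obtained the rate $O(\va)$ when $u_0\in L^2(0,T;H^2)$. Meshkova and Suslina \cite{MS} proved semigroup estimates of the type \eqref{m2} for time-independent coefficients in $C^{1,1}$ domains. In Lipschitz domains, the estimates known to us either lose a logarithm or assume that $u_0$ has $m+1$ derivatives. Of the first kind are \cite{KLS,Xu} for elliptic systems and \cite{XZ} for parabolic systems; the recent stochastic estimate of Geng and Xu \cite{GX} in $C^1$ cylinders also carries a logarithm. Of the second kind are \cite{NSX,NX2}. These give the stronger spatial exponent $2d/(d-1)$, which we do not pursue. Kenig, Lin and Shen \cite{KLS} proved Corollary \ref{cE} for H\"older continuous $A$ with an extra factor $|\ln\va|^{1/2+\sigma}$, $\sigma>0$, and left open whether a logarithm is necessary. Theorem \ref{tC} is related to the failure of the $L^2$ Dirichlet problem for nonsymmetric systems, found by Verchota and Vogel \cite{VV}.

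Two questions are not settled here. Our counterexample is of second order only. For time-dependent systems in Lipschitz cylinders, we do not know whether $A=A^*$ can replace the symmetry assumption on the homogenized problem.

The two boundary conditions are treated together. In Sections 3--5 we assume the hypotheses of Theorem \ref{tD} or \ref{tN}. We take $\va$ small, since otherwise the energy estimates suffice.

\section{Correctors and flux correctors}

Let $Y=[0,1)^{d+1}$. The matrix of correctors $\chi$ is the periodic solution of mean zero, with $\na^m\chi\in L^2(Y)$, of
\begin{equation}\label{cell}
\pa_s\chi+(-1)^m\sum_{|\al|=m}D^\al B^\al=0,\qquad B=A(I+\na^m\chi)-\bar A,\quad \bar A=\int_YA(I+\na^m\chi).
\end{equation}
Here $B^\al$ is the $\al$-th block row of $B$. We use three facts from \cite[Section 2]{NX}. The matrix $\bar A$ satisfies \eqref{ell}, with an upper bound depending only on $d,n,m,\mu$. The solutions $u_\va$ converge to $u_0$ in $L^2(\Om_T)$. The homogenized matrix of $A^*(y,-s)$ is $\bar A^*$. In particular, our hypotheses are preserved by time translation and by passage to the time-reversed adjoint problem.

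The next lemma is a compact form of the construction in \cite{NX}.

\begin{lemma}\label{lflux}
There are periodic $\mathfrak B^{\ga\al}=-\mathfrak B^{\al\ga}\in L^2_sH^m_y$ and $\Theta^\al\in L^2_sH^{2m}_y$, with norms at most $C$, such that
\[
B^\al=\sum_{|\ga|=m}D^\ga\mathfrak B^{\ga\al}+\pa_s\Theta^\al,\qquad \chi=(-1)^{m+1}\sum_{|\al|=m}D^\al\Theta^\al .
\]
\end{lemma}

\begin{proof}
Let a hat denote the mean in $y$. By \eqref{cell}, $\widehat\chi=0$. The elliptic operator $\Lambda=\sum_{|\ga|=m}D^{2\ga}$ is invertible on periodic functions of $y$ with mean zero. Set $p^\al=\Lambda^{-1}(B^\al-\widehat B^\al)$ and $q=\Lambda^{-1}\chi$. Then \eqref{cell} gives $\sum_\al D^\al p^\al=(-1)^{m+1}\pa_sq$. Now take
\[
\mathfrak B^{\ga\al}=D^\ga p^\al-D^\al p^\ga,\qquad \Theta^\al=(-1)^{m+1}D^\al q+\int_0^s\widehat B^\al .
\]
The last integral is periodic because $B$ has mean zero on $Y$.
\end{proof}

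\section{Regularity for the homogenized system}

\subsection{Preliminaries}

Write $\delta(x)=\operatorname{dist}(x,\pa\Om)$ and $\Om(r)=\{x\in\Om:\delta(x)<r\}$. Let $\mc C$ be the translation invariant class of weights $\om\ge0$ on $\R^d$ with $\int_{B(x,r)}\om\le r^{d-1}$ for all balls. Define
\[
\|G\|_{\mc N}^2=\sup_{\om\in\mc C}\int_\Om\om|G|^2 .
\]
Then
\begin{equation}\label{N}
\sup_{r>0}\frac1r\int_{\Om(r)}|G|^2\le C\|G\|^2_{\mc N},\qquad \|G\|_{\mc N}^2\le C\|G\|_{L^2(\Om)}\|G\|_{H^1(\Om)} .
\end{equation}
The first inequality holds because $cr^{-1}1_{\Om(r)}\in\mc C$. The second is the trace inequality $\int\om|\phi|\le C\|\na\phi\|_{L^1(\R^d)}$ of \cite{MZ}, applied to an extension of $|G|^2$. In a Lipschitz domain $D$, Carleson's embedding gives $\int_D\om|G|^2\le C\|N(G)\|^2_{L^2(\pa D)}$ for $\om\in\mc C$, where $N$ is the nontangential maximal function.

In a chart where $\Om=\{x_d>\psi(x')\}$ and $\|\na\psi\|_\infty\le\kappa$, we use the standard regularized distance $\rho$ (see \cite{Da,DKPV}). It is defined by $x_d=(1+C\kappa)\rho+(\varphi_\rho*\psi)(x')$, with $\varphi$ a mollifier. It satisfies $\rho\approx\delta$, $|\na\rho|\approx1$, $|\na\rho-e_d|\le C\kappa$, and
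\begin{equation}\label{rho}
|\na^k\rho|\le C\kappa\rho^{1-k}\ \ (k\ge2),\qquad \om_\rho:=\sum_{k=2}^{m+1}\rho^{2k-3}|\na^k\rho|^2\in C\kappa^2\,\mc C .
\end{equation}
The constants stay bounded for bounded $\kappa$.

We quote two theorems. Let $D$ be a bounded Lipschitz domain with connected boundary, and fix $x_0\in D$. Let $L$ be a homogeneous system of order $2k$ with real constant coefficients and symmetric positive definite symbol. If $Lz=0$ near $\overline D$, then
\begin{align}
\|N(\na^kz)\|_{L^2(\pa D)}&\le C\|\na^kz\|_{L^2(\pa D)},\label{PV}\\
\|N(\na^{k-1}z)\|^2_{L^2(\pa D)}&\approx\int_D\operatorname{dist}(x,\pa D)|\na^kz|^2\,dx+|\na^{k-1}z(x_0)|^2 .\label{DK}
\end{align}
The constants depend only on $d,n,k$, the ellipticity bounds, the Lipschitz character of $D$ and the position of $x_0$. Estimate \eqref{PV} follows from the unique solvability of the $L^2$ regularity problem \cite{PV,Ve}; see the statement in \cite[Section 1]{KS}. Estimate \eqref{DK} is the area integral theorem of \cite{DKPV}.

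\begin{lemma}\label{lNS}
Let $z\in H^m(\Om)$ and $\mc L_0z=0$ in $\Om$. If $\mc L_0$ is formally self-adjoint, then
\begin{equation}\label{NSa}
\|\na^mz\|^2_{\mc N}+\int_\Om\delta|\na^{m+1}z|^2\le C\sup_{r>0}\frac1r\int_{\Om(r)}|\na^mz|^2 .
\end{equation}
Without any symmetry, for $s>0$,
\begin{equation}\label{NSb}
\|1_{\delta>s}\na^mz\|^2_{\mc N}\le C\int_{\delta>cs}\delta|\na^{m+1}z|^2+C\|z\|^2_{H^m(\Om)} .
\end{equation}
\end{lemma}

\begin{proof}
By interior estimates it suffices to work in one chart, of fixed size $R$, and to take $s$ small.

For \eqref{NSa}, put $z_s=z(\cdot+se_d)$. Apply \eqref{PV} to $z_s$, and \eqref{DK} to its first derivatives, in $\{|x'|<r,\ 0<x_d-\psi(x')<r\}$. Then average over $R<r<2R$. The sides and the top contribute at most $C\|\na^mz\|^2_{L^2(\Om)}$. The bottom contributes $C\int_{|x'|<2R}|\na^mz(x',\psi(x')+s)|^2dx'$, which is bounded by the right side of \eqref{NSa} along a sequence $s\to0$. Carleson's embedding and Fatou's lemma give \eqref{NSa}.

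For \eqref{NSb}, put $z_s=z(\cdot+c_1se_d)$ with $c_1$ small. Let $D=\{|x'|<R,\ \psi(x')<x_d<x_d^0\}$, where the top lies well inside $\Om$. Let $y$ be the $(m-1)$-fold primitive of $z_s$ in $x_d$, starting from the top. Since $\pa_d^{m-1}\mc L_0y=0$, the function $\mc L_0y$ is a polynomial in $x_d$ whose coefficients are determined by $z_s$ near the top. Hence $\mc L_0y=\mc L_0y_1$ near $\overline D$, for a smooth $y_1$ with $\|y_1\|_{C^{2m}(\overline D)}\le C\|z\|_{H^m}$.

Apply \eqref{DK} to $y-y_1$, with $L=\mc L_0^*\mc L_0$ and $k=2m$. With $\tau=x_d-\psi(x')$ this gives
\[
\|N(\na^mz_s)\|_{L^2(\pa D)}^2\le C\int_D\tau|\na^{2m}y|^2+C\|z\|_{H^m}^2\le C\int_D\tau^{2m-1}|\na^{2m}z_s|^2+C\|z\|^2_{H^m}.
\]
The second step is Hardy's inequality in $x_d$, used $m-1$ times. By interior estimates the last integral is at most $C\int_{\delta>cs}\delta|\na^{m+1}z|^2$. Carleson's embedding finishes the proof.
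\end{proof}

\subsection{Elliptic estimates}

For $w\in V$ we regard $\mc L_0w$ as the functional $a_0(w,\cdot)$, and set
\[
|w|_0=\|w\|_{H^m(\Om)},\qquad |w|_1=|w|_0+\|\mc L_0w\|_{V^{1-m}} .
\]
If $|w|_1<\infty$, then $\langle\mc L_0w,\phi\rangle=\sum_{k<m}\int_\Om g_k\cdot\na^k\phi$ for some $g=(g_k)$ with $\|g\|_{L^2}\le C|w|_1$.

The next lemma is used only for $C^1$ domains. Let $x\in\pa\Om$, and suppose that $B(x,2r)$ lies in a chart with small Lipschitz constant $\kappa$. Put $\|G\|_r^2=r^{-d}\int_{\Om\cap B(x,r)}|G|^2$. Let $\nu_r$ be the mean of $\na\rho$ over $\Om\cap B(x,r)$, and let $\ff(r)=\|(\rho\,\om_\rho)^{1/2}\|_r\le C\kappa$. The weighted Poincar\'e inequality \cite{BS} gives $\|\na\rho-\nu_r\|_r\le C\|\rho\na^2\rho\|_r$. Hence, for $0<\theta<1$,
\begin{equation}\label{flat}
\|D^\ga\rho^m-m!\,\nu_r^\ga\|_r\le C\ff(r)\quad(|\ga|=m),\qquad |\nu_{\theta r}-\nu_r|\le C_\theta\ff(r).
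\end{equation}
For $\nu\ne0$ define
\[
\mc A(\nu)=\{(\nu^\al\xi)_\al:\xi\in\R^n\}\ \text{ (Dirichlet)},\qquad
\mc A(\nu)=\Big\{c:\sum_\al\nu^\al(\bar Ac)^\al=0\Big\}\ \text{ (Neumann)}.
\]
This space depends smoothly on $\nu$ and $\bar A$. It consists of the $m$-th gradients of the polynomials of degree at most $m$ that satisfy the boundary condition in $\{y\cdot\nu>0\}$. Set
\[
E(r)=\min_{c\in\mc A(\nu_r)}\|\na^mw-c\|_r,\qquad M(r)=\|\na^mw\|_r .
\]

\begin{lemma}\label{lexc}
There are $\theta\in(0,1/2)$, $\kappa_0>0$ and $C$, depending only on $d,n,m,\mu$, such that for $\kappa\le\kappa_0$,
\[
E(\theta r)\le\tfrac12E(r)+C\ff(r)M(r)+Cr\|g\|_r .
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$. We first show that for $c\in\mc A(\nu_1)$ there is a function $P$, with vanishing Dirichlet data in the Dirichlet case, such that
\begin{equation}\label{P}
\|\na^mP-c\|_1\le C\ff(1)|c|,\qquad |a_0(P,\phi)|\le C\ff(1)|c|\,\|\na^m\phi\|_1
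\end{equation}
for all $\phi\in V$ supported in $B_1$. In the Dirichlet case take $P=\xi\rho^m/m!$. Then \eqref{P} follows from \eqref{flat}, since $\int_\Om\na^m\phi=0$.

In the Neumann case take any polynomial with $\na^mP=c$. We have $(\bar Ac)^\al=\sum_\ga k^{\ga\al}\nu_1^\ga$, where
\[
k^{\ga\al}=\big(\nu_1^\ga(\bar Ac)^\al-\nu_1^\al(\bar Ac)^\ga\big)\Big/\sum_{|\be|=m}\nu_1^{2\be}.
\]
Since $k^{\ga\al}$ is skew and $\rho^m$ has vanishing Dirichlet data, $\sum_{\al,\ga}\int_\Om D^\ga\rho^m\,k^{\ga\al}\cdot D^\al\phi=0$. So \eqref{P} again follows from \eqref{flat}.

Fix $\theta$, and suppose that no $\kappa_0$ and $C$ work. By \eqref{flat}, $E(\theta)\le C_\theta(E(1)+\ff(1)M(1))$. We therefore obtain a sequence of examples, in domains $\Om_j$, with
\[
\kappa_j\to0,\qquad E_j(1)=1,\qquad E_j(\theta)>\tfrac12,\qquad \ff_j(1)M_j(1)+\|g_j\|_1\to0 .
\]
We may assume that the matrices $\bar A$ converge and that $\Om_j\cap B_1$ tends to $H\cap B_1$, where $H=\{y\cdot\nu>0\}$. Let $c_j$ attain $E_j(1)$, so that $|c_j|\le CM_j(1)$. Put $z_j=w_j-P_j$. In the Neumann case choose the lower order part of $P_j$ so that Poincar\'e's inequality applies. Then $\|z_j\|_{H^m(\Om_j\cap B_1)}\le C$, and $|a_0(z_j,\phi)|\le o(1)\|\phi\|_{H^m}$ for test functions as in \eqref{P}.

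Extend $z_j$ to $B_1$, by zero in the Dirichlet case. A subsequence converges weakly in $H^m$ and strongly in $H^{m-1}$ to some $z$. The limit solves the homogeneous system in $H\cap B_1$, with the homogeneous boundary condition on $\pa H$. Test the equations with $\zeta z_j$ and $\zeta z$, where $\zeta\ge0$ is a cutoff. The lower order terms converge, so
\[
\int_{\Om_j}\zeta\bar A\na^mz_j\cdot\na^mz_j\to\int_H\zeta\bar A\na^mz\cdot\na^mz .
\]
Thus $1_{\Om_j}\na^mz_j\to1_H\na^mz$ strongly in $L^2(B_{1/2})$.

By regularity in a half-space, $|\na^{m+1}z|\le C$ in $H\cap B_{1/2}$ and $\na^mz(0)\in\mc A(\nu)$. By \eqref{flat}, the vector $c_j+\na^mz(0)$ is within $o(1)$ of the space that defines $E_j(\theta)$. Hence $\limsup E_j(\theta)\le C\theta$, with $C$ independent of $\theta$. For small $\theta$ this is a contradiction.
\end{proof}

\begin{theorem}\label{tR}
Every $w\in V$ with $|w|_1<\infty$ has a decomposition $w=w'+w''$, linear in $w$, such that $\mc L_0w''=0$ in $\Om$,
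\begin{equation}\label{split}
\|w'\|_{H^m(\Om)}\le C|w|_0,\qquad\|w'\|_{H^{m+1}(\Om)}\le C|w|_1,
\end{equation}
and
\begin{equation}\label{mult}
[w]^2:=\|\na^mw\|^2_{\mc N}+\int_\Om\delta|\na^{m+1}w''|^2\le C|w|_0|w|_1 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the decomposition.} Let $\mc E$ be Stein's extension operator for $\R^d\setminus\overline\Om$. The map $\Pi\phi=\phi-\mc E(\phi|_{\R^d\setminus\overline\Om})$ is bounded from $H^k(\R^d)$ to $H^k_0(\Om)$ for $0\le k\le m$, and it fixes $C_c^\infty(\Om)$. Multiply the distribution $(\mc L_0w)\circ\Pi$ by a cutoff equal to one near $\overline\Om$, and convolve with a fundamental solution of $\mc L_0$. The result $w'$ satisfies \eqref{split}. By \eqref{N}, also $\|\na^mw'\|^2_{\mc N}\le C|w|_0|w|_1$.

\emph{Step 2: the symmetric case.} The form $a_0$ is symmetric on $V$. Let $z=\zeta w$, where $\zeta$ is a cutoff supported in a chart. Leibniz's rule gives
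\[
a_0(z,\phi)=\langle\tilde g,\phi\rangle+\int_\Om G\cdot\na^m\phi,\qquad\|\tilde g\|_{V^{1-m}}\le C|w|_1,\quad\|G\|_{H^1(\Om)}\le C|w|_0,
\]
with $G$ supported in the chart. Let $D_s=\{0<x_d-\psi(x')<s\}$. Put $z_s=z(\cdot-se_d)$ in the Dirichlet case, after extension by zero, and $z_s=z(\cdot+se_d)$ in the Neumann case. Then $z_s\in V$ and
\[
a_0(z_s-z,z_s-z)+a_0(z,z)-a_0(z_s,z_s)=-2a_0(z,z_s-z).
\]
The left side is at least $\mu\|\na^mz\|^2_{L^2(D_s)}$. Indeed, in the Dirichlet case $a_0(z_s,z_s)=a_0(z,z)$ and $z_s=0$ on $D_s$. In the Neumann case $a_0(z,z)-a_0(z_s,z_s)$ is the energy of $z$ in $D_s$.

On the right side we use $\|z_s-z\|_{H^{m-1}}\le Cs|w|_0$ and move the translation onto $G$. In the Neumann case this leaves an integral over $D_s$, where $\|G\|_{L^2(D_s)}\le Cs^{1/2}|w|_0$. We obtain
\[
\|\na^mz\|^2_{L^2(D_s)}\le Cs|w|_0|w|_1+Cs^{1/2}|w|_0\|\na^mz\|_{L^2(D_s)} .
\]
Hence $\sup_rr^{-1}\int_{\Om(r)}|\na^mw|^2\le C|w|_0|w|_1$. By Step 1 the same holds for $w''$, and \eqref{NSa} gives \eqref{mult}.

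\emph{Step 3: $C^1$ domains.} Let $\kappa\le\kappa_0$. In this step only constants written $C_\kappa$ depend on $\kappa$. Cover $\pa\Om$ by balls of radius $R=R(\kappa)$ whose tenfold dilates have bounded overlap and are charts with Lipschitz constant at most $\kappa$. Assign each $x\in\pa\Om$ measurably to a ball containing it. This defines $E(x,r)$, $M(x,r)$ and $\ff(x,r)$. Put
\[
r_0=\min\{R,|w|_0/|w|_1\},\qquad r_j=\theta^jr_0,\qquad \mc S_J=\int_{\pa\Om}\sum_{j=0}^JE(x,r_j)^2\,d\sigma(x)<\infty .
\]
By \eqref{rho} and Fubini's theorem, for all $y$ and $r$,
\begin{equation}\label{carl}
\int_{\pa\Om\cap B(y,r)}\sum_{r_j\le r}\ff(x,r_j)^2\,d\sigma(x)\le C\kappa^2r^{d-1}.
\end{equation}

Square the inequality of Lemma \ref{lexc}, sum in $j$, and integrate over $\pa\Om$. The initial term and the terms with $g$ contribute $Cr_0^{-1}|w|_0^2+Cr_0|w|_1^2\le C_\kappa|w|_0|w|_1$. In the remaining terms use
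\[
M(x,r)\le CE(x,r)+C\|1_{\delta>r/2}\na^mw\|_r .
\]
This gives $\mc S_J\le C_\kappa|w|_0|w|_1+C\kappa^2\mc S_J+C\int_\Om\om|\na^mw|^2$, where
\[
\om(y)=\sum_{j\le J}r_j^{-d}\,1_{\delta(y)>r_j/2}\int_{\pa\Om\cap B(y,r_j)}\ff(x,r_j)^2\,d\sigma(x).
\]
Only indices with $r_j/2<\delta(y)<r_j$ contribute, so $\om\le C\kappa^2/\delta$. Together with \eqref{carl}, this shows that $\om\in C\kappa^2\mc C$. Therefore
\begin{equation}\label{SJ}
\mc S_J\le C_\kappa|w|_0|w|_1+C\kappa^2\mc S_J+C\kappa^2\|1_{\delta>r_J/2}\na^mw\|^2_{\mc N}.
\end{equation}

Next apply Caccioppoli's inequality to $\na^mw''$ minus a constant, and Poincar\'e's inequality to $\na^mw'$, on Whitney balls at distance comparable to $r_j$ from $\pa\Om$. Where $\delta\ge cr_0$, use Caccioppoli's inequality alone. For any fixed $c>0$ we get
\[
\int_{\delta>cr_J}\delta|\na^{m+1}w''|^2\le C\mc S_J+Cr_0|w|_1^2+Cr_0^{-1}|w|_0^2\le C\mc S_J+C_\kappa|w|_0|w|_1 .
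\]
By \eqref{NSb} and Step 1, $\|1_{\delta>r_J/2}\na^mw\|^2_{\mc N}$ obeys the same bound. Insert this in \eqref{SJ}, fix $\kappa$ small enough to absorb $\mc S_J$, and let $J\to\infty$.
\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{lbil}
Let $\mc L_0G=0$ in $\Om$, $Z\in C_c^\infty(\Om;\R^n)$ and $0<\ell\le T^{1/2m}$. Then
\[
\Big|\int_\Om G\cdot Z\Big|\le C\|\delta^{1/2}G\|_{L^2(\Om)}\Big\{\|\delta^{1/2}\na Z\|_{L^2(\Om(\ell))}+\|Z\|_{\mc N}+\ell^{-1/2}\|Z\|_{L^2(\Om)}\Big\}.
\]
\end{lemma}

\begin{proof}
The region $\delta>c\ell$ is handled by the Cauchy--Schwarz inequality. Using a cutoff at scale $\ell$ and a partition of unity, we may assume that $Z$ is supported in $\Om(\ell)$ and in one chart. The derivatives of the cutoffs are accounted for by the last term in braces.

Write $\equiv$ for equality up to terms bounded by the right side of the lemma. Let $b$ be a smooth matrix function of $\na\rho$. By \eqref{rho},
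\[
\|\rho^{1/2}\na(bZ)\|_{L^2}\le C\|\delta^{1/2}\na Z\|_{L^2}+C\|Z\|_{\mc N}.
\]
By interior estimates, $\|\rho^{k-1/2}\na^{k-1}G\|_{L^2}\le C\|\delta^{1/2}G\|_{L^2}$ for $k\ge1$. So for $|\ga|=k-1$, an integration by parts gives
\[
\int\rho^k\,\pa_jD^\ga G\cdot bZ\equiv-k\int\rho^{k-1}\pa_j\rho\;D^\ga G\cdot bZ .
\]
Apply this $2m$ times. With $L(\xi)=\sum\bar A^{\al\be}\xi^{\al+\be}$, we find
\[
0=\int\rho^{2m}\sum_{\al,\be}\bar A^{\al\be}D^{\al+\be}G\cdot bZ\equiv(2m)!\int L(\na\rho)G\cdot bZ .
\]
Since $|\na\rho|\approx1$, ellipticity allows the choice $b=(L(\na\rho)^*)^{-1}$.
\end{proof}

\subsection{Parabolic estimates}

Call $u\in L^2(0,T;H^m(\Om))$ \emph{regular} if $u=u'+u''$ with $\mc L_0u''(t)=0$ in $\Om$, and, with $[u]$ as in \eqref{mult},
\begin{gather}
\int_0^T\|u'\|^2_{H^{m+1}}\,dt\le C,\qquad\int_0^T(T-t)^{-\frac1{2m}}[u]^2\,dt\le C,\label{U1}\\
\int_J|u|_0^2\,dt\le C|J|^{1/m},\qquad\int_0^{T-s}|u(t+s)-u(t)|_0^2\,dt\le Cs^{1/m}\label{U2}
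\end{gather}
for all intervals $J\subset(0,T)$ and all $0<s<T$. Put $a=\frac{m-1}{2m}$.

\begin{lemma}\label{lU}
Let $u$ solve the homogenized problem with $u(0)=0$ and source $f=f_1+f_2$, where $f_2\in L^2(\Om_T)$ and
\begin{equation}\label{data}
\|f_1\|_{L^2(0,T;V^{1-m})}+\|(T-t)^af_2\|_{L^2(\Om_T)}\le1 .
\end{equation}
Then $u$ is regular and $\int_0^T|u|_1^2\,dt\le C$.
\end{lemma}

\begin{proof}
Multiplying by $e^{-t}$, we replace $\mc L_0$ by $L=\mc L_0+1$. We extend $f$ by zero and solve on the whole time axis.

Let $(i\tau+L)w=g$ and $\lambda=(1+|\tau|)^{1/2m}$. The energy identity gives $|w|_0^2+\lambda^{2m}\|w\|_{L^2}^2\le C|\langle g,\bar w\rangle|$. In particular $g\mapsto Lw$ is bounded on $V^{-m}$ and on $L^2$, uniformly in $\tau$. It is therefore bounded on $V^{1-m}=[V^{-m},L^2]_{1/m}$. Its norm from $L^2$ to $V^{-m}$ is at most $C\lambda^{-m}$, so its norm from $L^2$ to $V^{1-m}$ is at most $C\lambda^{1-m}$. Since $\lambda\|w\|_{H^{m-1}}\le C(|w|_0+\lambda^m\|w\|_{L^2})$, we conclude that
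\[
|w|_1+\lambda|w|_0+\lambda^{m+1}\|w\|_{L^2}\le C\min\{\|g\|_{V^{1-m}},\ \lambda^{1-m}\|g\|_{L^2}\}.
\]
Take the Fourier transform in $t$. As $a<1/2$, Hardy's inequality gives $\int|\tau|^{-2a}\|\hat f_2\|^2d\tau\le C\int|T-t|^{2a}\|f_2\|^2dt$. Hence
\[
\int_\R\big(|\hat u|_1^2+\lambda^2|\hat u|_0^2+\lambda^{2m+2}\|\hat u\|_{L^2}^2\big)\,d\tau\le C .
\]
This proves the bound for $|u|_1$, the first part of \eqref{U1} and the second part of \eqref{U2}.

Let $u_j$, $j\ge0$, be the part of $u$ with frequencies $2^j\le\lambda<2^{j+1}$. There are $c_j$ with $\sum c_j^2\le C$ such that
\[
|u_j|_1+2^j|u_j|_0+2^{j(m+1)}\|u_j\|_{L^2}
\]
has norm at most $c_j$ in $L^2(\R)$ and, by Cauchy--Schwarz in $\tau$, at most $C2^{jm}c_j$ in $L^\infty(\R)$. Let $J$ be an interval of length $r^{2m}$. Summing in $j$ and using \eqref{mult}, we get
\begin{align*}
r^{-1/2}\big\|[u]\big\|_{L^2(J)}&\le C\sum_j\min\{(2^jr)^{-1/2},(2^jr)^{m-1/2}\}\,c_j,\\
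r^{-1}\big\||u|_0\big\|_{L^2(J)}&\le C\sum_j\min\{(2^jr)^{-1},(2^jr)^{m-1}\}\,c_j .
\end{align*}
Use the first line on the dyadic intervals $T-t\approx r^{2m}$. Young's inequality for sequences then completes \eqref{U1}. The second line completes \eqref{U2} if $m\ge2$.

Let $m=1$. We have $\|G\|^2_{H^{1/2}(\Om)}\le C\int_\Om(\delta|\na G|^2+|G|^2)$; see \cite[pp.~181--182]{JK}. So Theorem \ref{tR} gives $\|w\|^2_{H^{3/2}}\le C|w|_0|w|_1$. Thus for every $t$,
\[
\|u_j(t)\|_{L^2}\le C2^{-j}c_j,\qquad\|u_j(t)\|_{H^{3/2}}\le C2^{j/2}c_j .
\]
It follows that $u(t)$ is bounded in $(L^2,H^{3/2})_{2/3,2}=H^1(\Om)$, which completes \eqref{U2}.
\end{proof}

We turn to the dual problems. Fix $F$ and $g$ with $\|F\|_{L^2(0,T;V^{1-m})}+\|g\|_{L^2(\Om)}\le1$. Let $v_\va,v\in L^2(0,T;V)$ solve
\begin{equation}\label{dual}
-\pa_tv_\va+\mc L_\va^*v_\va=F=-\pa_tv+\mc L_0^*v,\qquad v_\va(T)=v(T)=g .
\end{equation}
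For $v$, the quantities $|\cdot|_1$ and $[\,\cdot\,]$ refer to $\mc L_0^*$. Put
\[
\ell(t)=\max\{\va,(T-t)^{1/2m}\},\qquad T_\va=T-\va^{2m}.
\]

\begin{lemma}\label{lV}
For $0<s\le C\va^{2m}$,
\begin{gather}
\int_0^T|v|_0^2\,dt+\int_0^{T_\va}\big(\ell^2|v|_1^2+\ell\,[v]^2\big)\,dt\le C,\label{V1}\\
\Big(\int_0^s+\int_{T-s}^T\Big)\ell\,|v|_0^2\,dt+\int_0^{T_\va-s}\ell(t)\,|v(t+s)-v(t)|_0^2\,dt\le C\va .\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{mult}, $\ell[v]^2\le C(|v|_0^2+\ell^2|v|_1^2)$. If $g=0$, the claims follow from Lemma \ref{lU} by time reversal. If $F=0$, then $y(t)=v(T-t)$ is the orbit of an analytic semigroup on $V^{-m}$ whose generator has domain $V$. Hence
\[
\int_0^T|y|_0^2\le C,\qquad|y(t)|_0\le Ct^{-1/2},\qquad \|\pa_ty(t)\|_{V^{-m}}+t|\pa_ty(t)|_0\le C|y(t/2)|_0 .
\]
Interpolation gives $|y(t)|_1\le Ct^{-1/2m}|y(t/2)|_0$, and \eqref{V1} follows. The first term of \eqref{V2} is bounded using the first two estimates. The second is at most $Cs^2\va^{1-4m}\int_0^T|y|_0^2\le C\va$.
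\end{proof}

\section{Smoothing operators and auxiliary estimates}

From now on $\|\cdot\|$ is the norm of $L^2(\Om_T)$. Fix even mollifiers $\varphi_1(s)$ and $\varphi_2(y)$ supported in the unit balls. Let $\widetilde S_\va$ be convolution in $x$ with $\va^{-d}\varphi_2(y/\va)$. Let $S_\va$ be $\widetilde S_\va$ followed by convolution in $t$ with $\va^{-2m}\varphi_1(s/\va^{2m})$. Put $k_0=10d$ and
\[
\Sigma_k=\{(x,t)\in\Om_T:\ \delta(x)<k\va\ \text{ or }\ \min(t,T-t)<k\va^{2m}\}.
\]
Choose a product $\eta$ of a cutoff in $x$ and a cutoff in $t$, with $\eta=0$ on $\Sigma_{k_0}$, $\eta=1$ off $\Sigma_{2k_0}$, and $|\na^j\pa_t^i\eta|\le C\va^{-j-2mi}$. For a regular $u$, and for $v$ as in \eqref{dual}, define
\[
K=\eta\,S_\va\na^mu,\qquad K^*=\eta\,S_\va\na^mv .
\]
We also write
\[
G^\sharp(x,t)=\sup\{|G(x+y,t+s)|:\ |y|_\infty\le\va,\ |s|\le\va^{2m}\}.
\]

\begin{lemma}\label{lper}
Let $b\in L^1(Y)$ be periodic with mean $\bar b$, and let $G\in C_c^\infty(\R^{d+1})$. Then
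\[
\int|b_\va G|\le\|b\|_{L^1(Y)}\int G^\sharp,\qquad
\Big|\int(b_\va-\bar b)G\Big|\le C\|b\|_{L^1(Y)}\int\big\{(\va\na G)^\sharp+(\va^{2m}\pa_tG)^\sharp\big\}.
\]
\end{lemma}

\begin{proof}
On each period cell, $\sup|G|\le\inf G^\sharp$. For the second inequality, first subtract from $G$ its value at a point of the cell.
\end{proof}

The weights below are products of powers of $\ell$ and $\delta+\va$. Each changes by a bounded factor under shifts with $|y|\le C\va$ and $|s|\le C\va^{2m}$. For such a weight $\mathsf w$, the same argument gives
\begin{equation}\label{wper}
\|\mathsf w\,b_\va G\|\le C\|b\|_{L^2(Y)}\|\mathsf w\,G^\sharp\| .
\end{equation}

Call a function $H$ \emph{negligible} if $|H|\le H_1+H_2$ with
\[
\|H_1\|\le C\va,\qquad\|\ell^{-1/2}(\delta+\va)^{3/2}H_2\|\le C\va^2 .
\]
Since $\ell\ge\va$, a negligible function satisfies $\|\ell^{-1/2}H\|\le C\va^{1/2}$.

\begin{lemma}\label{lsm}
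{\rm(a)} We have $\|\ell^{-1/2}(\va\na K)^\sharp\|\le C\va^{1/2}$, and the following functions are negligible:
\begin{gather*}
\na^mu-K,\qquad(\va\na K-\va\eta S_\va\na^{m+1}u'')^\sharp,\qquad(\va^j\na^jK)^\sharp\ \ (2\le j\le2m),\\
(\va^{2m}\pa_tK)^\sharp,\qquad(\va^{2m+1}\pa_t\na K)^\sharp .
\end{gather*}
{\rm(b)} We have $\|\ell^{1/2}H\|\le C\va^{1/2}$ when $H$ is one of
\[
\na^mv-K^*,\qquad(\va^j\na^jK^*)^\sharp\ \ (1\le j\le2m),\qquad(\va^{2m}\pa_tK^*)^\sharp .
\]
Moreover $\|K^{*\sharp}\|\le C$ and $\|\ell^{1/2}(\delta+\va)^{-3/2}K^{*\sharp}\|\le C\va^{-1}$.
\end{lemma}

\begin{proof}
Say that a function is controlled by $H$ if it is bounded by $C$ times an average of translates of $|H|$, with shifts $|y|\le2d\va$ and $|s|\le2\va^{2m}$. By Minkowski's inequality, it then inherits the weighted bounds of $H$. Let $G$ be $\na^mu$ or $\na^mv$, with the corresponding splitting $G=G'+G''$. Let $\mc O=\Om_T\setminus\Sigma_1$. Expand each function by Leibniz's rule. Three kinds of terms occur, and the following bounds for the smoothed terms remain valid after applying $\sharp$.
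\begin{enumerate}
\item The term $(1-\eta)G$, and the terms in which a derivative falls on $\eta$, are controlled by $G1_{\Sigma_{3k_0}}$.
\item The term $\eta(S_\va-\widetilde S_\va)G$, and the terms in which $\pa_t$ falls on $S_\va G$, are controlled by the differences $G(x,t+s)-G(x,t)$, averaged over $|s|\le2\va^{2m}$, with both points in $\mc O$. Here we use $\int\varphi_1'=0$.
\item The terms $\eta(G-\widetilde S_\va G)$ and $\va^j\eta\na^jS_\va G$, $j\ge1$, are controlled by $\va1_{\mc O}\na G$. The same holds with $G'$ in place of $G$. The contribution of $G''$ to the first term, and to the terms with $j\ge2$, is controlled by $\va^21_{\mc O}\na^2G''$, because $\varphi_2$ is even.
\end{enumerate}

Let $G=\na^mu$. By \eqref{U1} and \eqref{U2}, the temporal layer in 1, the differences in 2 and $\va\na G'$ have norm at most $C\va$. The spatial layer in 1 is of type $H_2$ by \eqref{N} and \eqref{U1}. So is $\va^21_{\mc O}\na^2G''$, because $\int_\Om\delta^3|\na^2G''|^2\le C\int_\Om\delta|\na G''|^2$. Finally,
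\[
\|\ell^{-1/2}\va1_{\mc O}\na G\|^2\le C\va\|\na G'\|^2+C\va\int_0^T\ell^{-1}[u]^2\,dt\le C\va .
\]
This proves (a).

Let $G=\na^mv$. The terms in 1 and 2 are bounded by \eqref{N}, \eqref{V1} and \eqref{V2}. For those in 3,
\[
\|\ell^{1/2}\va1_{\mc O}\na G\|^2\le C\va\int_0^{T_\va}\big(\ell^2|v|_1^2+\ell[v]^2\big)\,dt\le C\va .
\]
The last two claims follow from \eqref{V1}, since $K^{*\sharp}$ is controlled by $G1_{\mc O}$ and $c\va^2(\delta+\va)^{-3}1_\Om\in\mc C$.
\end{proof}

\section{Convergence rates for the Dirichlet and Neumann problems}

Let $u$ be regular. Let $u_\va$ satisfy $u_\va-u\in L^2(0,T;V)$ and
\begin{equation}\label{pair}
\langle\pa_t(u_\va-u),\phi\rangle+a_\va(u_\va,\phi)=a_0(u,\phi)\quad(\phi\in V),\qquad(u_\va-u)(0)=0 .
\end{equation}
This includes the case in which $u_\va$ solves \eqref{eq} and $u=u_0$.

\subsection{$O(\sqrt\va)$ error estimates}

Define
\[
\mc T=(-1)^{m+1}\va^{2m}\sum_{|\al|=m}D^\al(\Theta^\al_\va K),\qquad w_\va=u_\va-u-\mc T .
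\]
The function $\mc T$ has compact support in $\Om_T$. By Lemma \ref{lflux}, its leading term is $\va^m\chi_\va K$. Leibniz's rule and \eqref{wper} give
\begin{equation}\label{T}
\na^m\mc T=(\na^m\chi)_\va K+\sum_{j=1}^{2m}\va^jb_{j,\va}\na^jK,\qquad\|\mc T\|_{L^2(0,T;H^k)}\le C\va^{m-k}\quad(0\le k\le m).
\end{equation}
Here and below, $b_j$ denotes a periodic tensor with $\|b_j\|_{L^2(Y)}\le C$, which may change from one formula to the next.

\begin{lemma}\label{lres}
For $\phi\in V$ we have $\langle\pa_tw_\va,\phi\rangle+a_\va(w_\va,\phi)=-\int_\Om R\cdot\na^m\phi$, where
\begin{equation}\label{R}
R=(A_\va-\bar A)(\na^mu-K)+\sum_{j=1}^{2m}\va^jb_{j,\va}\na^jK-\va^{2m}\Theta_\va\pa_tK .
\end{equation}
Moreover $\|\ell^{-1/2}R\|\le C\va^{1/2}$, and hence $\|\na^mw_\va\|\le C\va^{1/2}$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\langle\pa_t\mc T,\phi\rangle=-\int_\Om\big\{(\pa_s\Theta)_\va K+\va^{2m}\Theta_\va\pa_tK\big\}\cdot\na^m\phi .
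\]
By \eqref{pair} and \eqref{T}, the identity holds with an additional term $(B-\pa_s\Theta)_\va K$ in $R$. By Lemma \ref{lflux}, the $\al$-th component of this term is
\[
\va^m\sum_\ga D^\ga(\mathfrak B_\va^{\ga\al}K)+\sum_{j=1}^m\va^jb_{j,\va}\na^jK .
\]
The first sum annihilates $\na^m\phi$, because $\mathfrak B$ is skew and $K$ has compact support. The bounds follow from Lemma \ref{lsm}(a), \eqref{wper} and the energy estimate.
\end{proof}

Apply the same construction to the time reversal of \eqref{dual}. We obtain $\chi^*$, $\mc T^*$ and $R^*$, built from $K^*$. Put $\Psi=v_\va-v-\mc T^*$ and $P=I+\na^m\chi^*$.

\begin{lemma}\label{lPsi}
With $\mc K^2=\int_0^{T_\va}\ell^{1-2m}\|v_\va-v\|^2_{L^2(\Om)}\,dt$,
\[
\|\ell^{1/2}(\na^mv_\va-P_\va K^*)\|\le C\va^{1/2}+C\mc K .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lsm}(b), \eqref{wper} and the analogues of \eqref{T} and \eqref{R},
\[
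\|\ell^{1/2}R^*\|+\|\ell^{1/2}(\na^m(v+\mc T^*)-P_\va K^*)\|\le C\va^{1/2}.
\]
Test the equation of $\Psi$ with $\ell\Psi$. We have $\Psi(T)=0$ and $|\ell'|\le\ell^{1-2m}1_{t<T_\va}$. Therefore
\[
\|\ell^{1/2}\na^m\Psi\|^2\le C\|\ell^{1/2}R^*\|^2+C\mc K^2+C\va^{1-2m}\|\mc T^*\|^2\le C\va+C\mc K^2 .\qedhere
\]
\end{proof}

\subsection{$O(\va)$ error estimates}

The next lemma is where the logarithm is removed.

\begin{lemma}\label{lmain}
We have $\big|\int_{\Om_T}R\cdot P_\va K^*\big|\le C\va$.
\end{lemma}

\begin{proof}
If $H$ is negligible, the last two bounds of Lemma \ref{lsm}(b) and \eqref{wper} give
\begin{equation}\label{neg}
\int_{\Om_T}|H|\big(K^{*\sharp}+|P_\va K^*|\big)\le C\va .
\end{equation}
Products of the periodic factors lie in $L^1(Y)$. By Lemmas \ref{lper} and \ref{lsm}(a), this disposes of every term of \eqref{R} except the one with $j=1$. That term contributes $\int c_\va(\va\na K\otimes K^*)$, where $c$ is periodic and $\|c\|_{L^1(Y)}\le C$.

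Replace $c_\va$ by its mean $\bar c$. By Lemma \ref{lper}, the error is at most
\[
C\int\big\{(\va^2\na^2K)^\sharp+(\va^{2m+1}\pa_t\na K)^\sharp\big\}K^{*\sharp}
+C\int(\va\na K)^\sharp\big\{(\va\na K^*)^\sharp+(\va^{2m}\pa_tK^*)^\sharp\big\}.
\]
The first integral is $O(\va)$ by \eqref{neg}. The second is $O(\va)$ by Lemma \ref{lsm} and Cauchy--Schwarz with the weights $\ell^{\mp1/2}$. By \eqref{neg} again, we may replace $\va\na K$ by $\va\eta S_\va\na^{m+1}u''$. Since $S_\va$ is self-adjoint, it remains to prove
\begin{equation}\label{crit}
\Big|\int_{\Om_T}\bar c\,(\na^{m+1}u''\otimes Z)\Big|\le C,\qquad Z=S_\va(\eta^2S_\va\na^mv).
\end{equation}

For each $t$ and $|\ga|=m+1$, the function $D^\ga u''(t)$ solves $\mc L_0G=0$. Apply Lemma \ref{lbil} with $\ell=\ell(t)$, then Cauchy--Schwarz in $t$ and \eqref{U1}. The square of the left side of \eqref{crit} is at most
\[
C\int_0^T\Big\{\ell\int_{\Om(\ell)}\delta|\na Z|^2+\ell\|Z\|^2_{\mc N}+\|Z\|^2_{L^2(\Om)}\Big\}dt .
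\]
In the sense of the proof of Lemma \ref{lsm}, $Z$ is controlled by $1_{\mc O}\na^mv$. Likewise $\na Z$ is controlled by $1_{\mc O}(|\na^{m+1}v|+\va^{-1}1_{\Om(3k_0\va)}|\na^mv|)$. The class $\mc C$ is translation invariant, and
\[
\int_{\Om(C\ell)}\delta|\na^{m+1}v|^2+\va^{-1}\int_{\Om(3k_0\va)}|\na^mv|^2\le C\ell|v|_1^2+C[v]^2 .
\]
So the integral is bounded by $C$ times the left side of \eqref{V1}. This proves \eqref{crit}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{tD} and \ref{tN}]
\emph{Step 1: duality.} Put
\[
\mc I=\int_0^T\langle F,u_\va-u\rangle\,dt+\int_\Om g\cdot(u_\va-u)(T).
\]
Test the equation of $w_\va$ with $v_\va$. Since $\mc T$ vanishes near $t=0$ and $t=T$,
\[
\mc I=\int_0^T\langle F,\mc T\rangle\,dt-\int_{\Om_T}R\cdot P_\va K^*-\int_{\Om_T}R\cdot(\na^mv_\va-P_\va K^*).
\]
By \eqref{T} and Lemmas \ref{lres}--\ref{lmain},
\begin{equation}\label{I}
|\mc I|\le C\va+C\va^{1/2}\mc K .
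\end{equation}

\emph{Step 2: absorption.} Let
\[
\mc M=\|v_\va-v\|_{L^2(0,T;H^{m-1})}+\|(T-t)^{-a}(v_\va-v)\| .
\]
This is finite, because $v_\va-v$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$ and $a<1/2$. Take $u_\va$ and $u=u_0$ with $h=0$ and $f$ as in \eqref{data}. Then $u$ is regular by Lemma \ref{lU}, and $\mc I=\int_0^T\langle f,v_\va-v\rangle\,dt$. Taking the supremum over $f$ in \eqref{I} gives $\mc M\le C\va+C\va^{1/2}\mc K$.

For $\Lambda\ge1$, split the integral defining $\mc K$ according to whether $\ell\le\Lambda\va$. On that part use the $L^\infty(0,T;L^2)$ bound. On the rest use $\ell^{1-2m}\le(\Lambda\va)^{-1}(T-t)^{-2a}$. We get
\[
\mc K^2\le C\Lambda\va+(\Lambda\va)^{-1}\mc M^2,\qquad\text{so}\qquad\mc M\le C\Lambda^{1/2}\va+C\Lambda^{-1/2}\mc M .
\]
Fixing $\Lambda$ large, we conclude that $\mc M\le C\va$ and $\mc K\le C\va^{1/2}$.

By time reversal, the bound on $\mc M$ says that for all $f\in L^2(0,T;V^{1-m})$ and $h\in L^2(\Om)$,
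\begin{equation}\label{m3}
\|u_\va-u_0\|_{L^2(0,T;H^{m-1})}+\|t^{-a}(u_\va-u_0)\|\le C\va\big\{\|f\|_{L^2(0,T;V^{1-m})}+\|h\|_{L^2(\Om)}\big\}.
\end{equation}
This contains \eqref{m1}. Also, \eqref{I} with $F=0$ now shows that for every regular $u$ and every $u_\va$ satisfying \eqref{pair},
\begin{equation}\label{m4}
\|(u_\va-u)(T)\|_{L^2(\Om)}\le C\va .
\end{equation}

\emph{Step 3: fixed times.} Let $0<t_0\le T$. Extend the source by zero to negative times, and apply \eqref{m4} on $(t_0-T,t_0)$. For $h=0$ and $f=f_1+f_2$ we obtain
\begin{equation}\label{m5}
\|(u_\va-u_0)(t_0)\|_{L^2(\Om)}\le C\va\big\{\|f_1\|_{L^2(0,t_0;V^{1-m})}+\|(t_0-t)^af_2\|_{L^2(\Om_{t_0})}\big\}.
\end{equation}
It remains to treat $f=0$ and $\|h\|_{L^2}=1$. Put $\vartheta(t)=t/t_0$. Then $\vartheta u_0$ has zero initial data and source $f_2=u_0/t_0$, and
\[
\|(t_0-t)^af_2\|_{L^2(\Om_{t_0})}\le Ct_0^{a-1/2}=Ct_0^{-1/2m}.
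\]
Let $\tilde u_\va$ solve \eqref{eq} with this source and zero initial data. By \eqref{m5}, $\|(\tilde u_\va-u_0)(t_0)\|_{L^2}\le C\va t_0^{-1/2m}$. The difference $\vartheta u_\va-\tilde u_\va$ has zero initial data and source $(u_\va-u_0)/t_0$. By \eqref{m3}, this source has norm at most $C\va t_0^{a-1/2}$ in $L^1(0,t_0;L^2)$. The energy estimate gives $\|(u_\va-\tilde u_\va)(t_0)\|_{L^2}\le C\va t_0^{-1/2m}$, and \eqref{m2} follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cE}]
Normalize the data to have norm one. Write $z_0=z'+z''$, where $z'\in H^2(\Om)$ is the volume potential of $F$. Then $\mc L_0z''=0$, with Dirichlet data bounded in $H^1(\pa\Om)$ or Neumann data bounded in $L^2(\pa\Om)$. Since $\bar A$ is symmetric, the $L^2$ regularity and Neumann estimates give $\|N(\na z'')\|_{L^2(\pa\Om)}\le C$; see \cite[Theorems 2.1 and 2.2]{KLS}. By \eqref{N} and \eqref{NSa}, the time-independent function $u=z_0$ is regular.

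The function $u_\va=z_\va+e^{-t\mc L_\va}(z_0-z_\va)$ satisfies \eqref{pair}. So \eqref{m4}, with $T=1$, gives
\[
\|(I-e^{-\mc L_\va})(z_\va-z_0)\|_{L^2(\Om)}\le C\va .
\]
By Poincar\'e's inequality, $e^{-\mc L_\va}$ has norm at most $e^{-c}$, on functions of mean zero in the Neumann case. The corollary follows.
\end{proof}

\section{Slow convergence without symmetry}

\begin{proof}[\bf Proof of Theorem \ref{tC}]
We identify $\R^2$-valued functions with complex ones, so that a complex scalar equation is a real system with $n=2$.

\emph{Step 1: a singular solution.} For $L>1$ let
\[
A_0=\begin{pmatrix}L&i(L-1)/2\\ i(L-1)/2&1\end{pmatrix},\qquad z_1=x_1+ix_2,\quad z_2=x_1-iLx_2,\quad\lambda=\frac{2\pi}{\pi+i\ln L}.
\]
Then $\operatorname{Re}A_0\xi\cdot\bar\xi\ge|\xi|^2$ and $\operatorname{Re}\lambda=2\pi^2/(\pi^2+\ln^2L)$. Fix $L$ so large that $2\operatorname{Re}\lambda<\min\{\kappa,1\}$. We compute
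\[
A_0\na z_1=\tfrac{L+1}2(1,i),\qquad A_0\na z_2=\tfrac{L+1}2(L,-i).
\]
Hence $z_1^\lambda$ and $z_2^\lambda$, with principal branches, solve $\operatorname{div}A_0\na U=0$ in the quadrant $Q=(0,\infty)^2$. By the choice of $\lambda$ they agree on both half-axes. It follows that $U=z_1^\lambda-z_2^\lambda$ satisfies the Dirichlet condition on $\pa Q$, and that $U=z_1^\lambda+z_2^\lambda$ satisfies the Neumann condition.

Take the relevant $U$. Choose $p$ smooth on $\overline\Om\setminus\{0\}$, equal to $U$ near $0$, vanishing near the sides $x_1=1$ and $x_2=1$, and satisfying the boundary condition for $A_0$. In the Dirichlet case we simply cut off $U$. In the Neumann case we also subtract a smooth function, supported away from the corners, that vanishes on $\pa\Om$ and cancels the conormal derivative created by the cutoff. Since $\operatorname{Re}\lambda>0$, we have $p\in V$. Fix a real nonzero $\zeta\in C_c^\infty(0,T)$ and define the bounded functions
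\[
f=\zeta'p-\zeta\operatorname{div}A_0\na p,\qquad F=-\zeta'p-\zeta\operatorname{div}A_0\na p .
\]

\emph{Step 2: the perturbation.} The function $q=\pa_1[(\pa_1U)^2]$ is homogeneous of degree $2\lambda-3$, so it is integrable at infinity in $Q$. It does not vanish identically, since $(\pa_1U)^2$ is nonzero and tends to $0$ as $x_1\to\infty$. In the sum $\sum_{k\in\mathbb N_0^2}q(y+k)$, $y\in(0,1)^2$, the term $k=0$ is unbounded and the rest is bounded. So the sum is not identically zero. Hence there is $b\in C_c^\infty((0,1)^2)$, extended periodically, with
\[
\int_Qbq\ne0,\qquad|\pa_1b|\le\tfrac14 .
\]

For complex $\theta$ with $|\theta|<2$, the matrices $A_\theta=A_0+\theta\,\pa_1b\;e_1\otimes e_1$ satisfy \eqref{ell} uniformly. Let $u_\va^\theta$, $\va\ge0$, be the corresponding solutions with source $f$ and $h=0$. Put $g_\va(\theta)=\int_{\Om_T}u_\va^\theta F$. For $\va>0$ these functions are holomorphic and uniformly bounded, and they converge pointwise to $g_0$. By Vitali's theorem, $g_0$ is holomorphic and $g_\va'(0)\to g_0'(0)$.

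For $\theta=0$ the solution is $\zeta p$. Since $A_0$ equals its transpose, $\zeta p$ also solves the transposed backward problem with source $F$. Differentiating in $\theta$, we find
\[
g_\va'(0)=-\|\zeta\|_{L^2}^2\int_\Om(\pa_1b)(x/\va)(\pa_1p)^2\,dx=\va\|\zeta\|_{L^2}^2\int_\Om b(x/\va)\,\pa_1[(\pa_1p)^2]\,dx .
\]
Substitute $x=\va y$. We have $|\pa_1[(\pa_1p)^2]|\le C|x|^{2\operatorname{Re}\lambda-3}$, and $b$ vanishes near the origin. Dominated convergence therefore gives
\begin{equation}\label{asym}
g_\va'(0)=\va^{2\lambda}\Big(\|\zeta\|_{L^2}^2\int_Qbq+o(1)\Big).
\end{equation}
In particular $g_0'(0)=0$.

\emph{Step 3: choice of $\theta$.} The function $G_\va=g_\va-g_0$ vanishes at $0$, and $\ln|G_\va(\theta)/\theta|$ is subharmonic. Hence for $\va<1$,
\[
\frac{\ln|g_\va'(0)|}{\ln\va}\ge\frac1{2\pi}\int_0^{2\pi}\frac{\ln|G_\va(e^{i\phi})|}{\ln\va}\,d\phi .
\]
The integrands are uniformly bounded below as $\va\to0$. Suppose that $\|u_\va^\theta-u_0^\theta\|=O(\va^\kappa)$ for each $\theta$ with $|\theta|=1$. Then the lower limit of the integrand is at least $\kappa$ for every $\phi$. Fatou's lemma and \eqref{asym} give $2\operatorname{Re}\lambda\ge\kappa$, a contradiction. So $A=A_\theta$ has the required property for some $\theta$ with $|\theta|=1$.
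\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BS} H. P. Boas and E. J. Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. 103 (1988), 172--176.
\bibitem{Da} B. E. J. Dahlberg, \emph{Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. 97 (1986), 41--48.
\bibitem{DKPV} B. E. J. Dahlberg, C. E. Kenig, J. Pipher and G. C. Verchota, \emph{Area integral estimates for higher order elliptic equations and systems}, Ann. Inst. Fourier 47 (1997), 1425--1461.
\bibitem{DPP} M. Dindo\v s, S. Petermichl and J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. 249 (2007), 372--392.
\bibitem{GS} J. Geng and Z. Shen, \emph{Convergence rates in parabolic homogenization with time-dependent periodic coefficients}, J. Funct. Anal. 272 (2017), 2092--2113.
\bibitem{GX} J. Geng and Q. Xu, \emph{Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients}, arXiv:2605.18201.
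\bibitem{Ho} S. Hofmann, \emph{Dahlberg's bilinear estimate for solutions of divergence form complex elliptic equations}, Proc. Amer. Math. Soc. 136 (2008), 4223--4233.
\bibitem{JK} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.
\bibitem{KLS} C. E. Kenig, F. Lin and Z. Shen, \emph{Convergence rates in $L^2$ for elliptic homogenization problems}, Arch. Ration. Mech. Anal. 203 (2012), 1009--1036.
\bibitem{KS} J. Kilty and Z. Shen, \emph{The $L^p$ regularity problem on Lipschitz domains}, arXiv:0904.3906.
\bibitem{MS} Yu. M. Meshkova and T. A. Suslina, \emph{Homogenization of initial boundary value problems for parabolic systems with periodic coefficients}, Appl. Anal. 95 (2016), 1736--1775.
\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977), 1345--1360.
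\bibitem{NSX} W. Niu, Z. Shen and Y. Xu, \emph{Convergence rates and interior estimates in homogenization of higher order elliptic systems}, J. Funct. Anal. 274 (2018), 2356--2398.
\bibitem{NX} W. Niu and Y. Xu, \emph{Convergence rates in homogenization of higher order parabolic systems}, arXiv:1801.02297.
\bibitem{NX2} W. Niu and Y. Xu, \emph{A refined convergence result in homogenization of second order parabolic systems}, J. Differential Equations 266 (2019), 8294--8319.
\bibitem{PV} J. Pipher and G. C. Verchota, \emph{Dilation invariant estimates and the boundary G{\aa}rding inequality for higher order elliptic operators}, Ann. of Math. 142 (1995), 1--38.
\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{Sh} Z. Shen, \emph{Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains}, arXiv:1308.6226.
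\bibitem{Su} T. A. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika 59 (2013), 463--476.
\bibitem{Ve} G. C. Verchota, \emph{Potentials for the Dirichlet problem in Lipschitz domains}, in Potential Theory--ICPT 94, de Gruyter, 1996, 167--187.
\bibitem{VV} G. C. Verchota and A. L. Vogel, \emph{Nonsymmetric systems on nonsmooth planar domains}, Trans. Amer. Math. Soc. 349 (1997), 4501--4535.
\bibitem{Xu} Q. Xu, \emph{Convergence rates for general elliptic homogenization problems in a bounded Lipschitz domain}, arXiv:1512.04632.
\bibitem{XZ} Q. Xu and S. Zhou, \emph{Quantitative estimates in homogenization of parabolic systems of elasticity in Lipschitz cylinders}, arXiv:1705.01479.
\end{thebibliography}

\end{document}
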